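\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\ii}{\mathrm{i}}

\title{\bf Asynchronous Block Iterations in Convex Optimization:\\ Delays Cost Only a Logarithm in the Step-Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the block proximal gradient method in which each processor owns one block of the decision vector, works at its own speed, and uses delayed gradients. Existing guarantees ask for a step-size that decays polynomially in the largest delay $\tau$, so that one slow processor holds back the others. We prove that for $L$-smooth convex problems with a separable regularizer, a step-size of order $1/(L\log\tau)$ suffices, however much the processors differ in speed. The method is not modified, no randomization is used, and we only require that the speed of each single processor varies by a bounded factor. A matching example shows that the logarithm is necessary. The result follows from a local step-size rule for a general iteration with several blocks and several component functions, in which each block accounts only for the delays of the gradients that it uses itself. We obtain sublinear and linear last-iterate rates in a norm weighted by the speeds of the processors. The proof rests on two sequence results, which bound the errors caused by delays in terms of the decrease of the objective.
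\end{abstract}

\section{Introduction}

The reason to run an optimization algorithm asynchronously is that fast processors should not have to wait for slow ones. One of the oldest algorithms of this kind gives each processor a block of the decision vector, and lets it take gradient steps in that block using whatever information it has~\cite{TBA86,BT89,Tseng91}. Its convergence theory takes back much of the intended gain. If up to $\tau$ updates can occur while one gradient is being computed, the standard guarantees need a step-size of order $1/(L\tau)$~\cite{SHY17,Zhou18}. A processor that is a thousand times slower than the rest then shortens every step by a factor of a thousand.

Feyzmahdavian and Johansson~\cite{FJ} ask how much asynchrony a given algorithm can tolerate. They give sequence results that unify and sharpen the known answers. Their guarantees for block iterations cover randomly selected blocks with a common delay bound, and contractions in a block-maximum norm. As they point out, gradient iterations are rarely contractions of the second kind. For stochastic gradient descent, in which every worker updates the whole vector, it is now understood that the largest delay need not enter the step-size~\cite{KSJ22,MBEW22,Pure26}. To our knowledge, no comparable result was available when processors own different blocks. In that setting the fast blocks really are updated more often than the slow ones, and no random sampling evens out the difference.

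This paper determines the order of the admissible step-size for convex problems. Our contributions are the following.
\begin{itemize}
\item We prove two sequence results. Together they show that the total error caused by stale gradients is a small fraction of the progress made by the algorithm. The estimate does not depend on how the speeds of different processors compare.
\item We derive a \emph{local step-size rule} for an iteration that contains both the asynchronous block proximal gradient method and the proximal incremental aggregated gradient (\textsc{Piag}) method. It suffices that, for every block,
\[
(\text{step-size spent per unit time})\times\sum_e L_e\,h_e\ln h_e
\]
is small. The sum runs over the components $f_e$ that involve the block, and $h_e$ is essentially the age of the gradient of $f_e$ as seen by that block. We obtain an $\mathcal O(1/k)$ last-iterate rate, and a linear rate under quadratic growth (Theorem~\ref{thm:main}).
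\item If processor $i$ out of $m$ needs time of order $T_i$ per update, it may use the constant step-size
\[
\gamma_i\asymp\frac{1}{L\log(2mT_i/T_{\min})}.
\]
In the resulting wall-clock rate, the error in block $i$ is weighted by $T_i$ instead of $\max_jT_j$ (Corollary~\ref{cor:speeds}). If step-sizes are scaled by elapsed time, the same conclusion holds for every schedule with bounded update gaps and delays (Corollary~\ref{cor:elapsed}).
\item We show that the logarithm is necessary. With $m$ equally fast processors, the method can diverge on a quadratic with condition number at most three once $\gamma\ge192/(L\ln m)$ (Theorem~\ref{thm:lower}).
\end{itemize}

Two limitations should be stated at the outset. Each component gradient must be evaluated at an actual past iterate, so inconsistent reads within one component are not covered. Also, our absolute constants are large. The results settle how the step-size scales, and they are not tuning rules.

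\subsection{Notation and Preliminaries}

We write $\mathbb N_0=\{0,1,\dots\}$, $[m]=\{1,\dots,m\}$ and $(a)_+=\max\{a,0\}$. The Euclidean norm is $\|\cdot\|$. A vector $x\in\mathbb R^d$ is split into blocks $[x]_1,\dots,[x]_m$, and $\nabla_if$ is the gradient of $f$ with respect to block $i$. An \emph{interval} is a finite set of consecutive integers, and we call the integer time steps \emph{ticks}. If $f$ is convex and $L$-smooth, then~\cite[Theorem 2.1.5]{Nesterov}
\begin{equation}\label{eq:coco}
\tfrac1L\|\nabla f(x)-\nabla f(y)\|^2\le\langle\nabla f(x)-\nabla f(y),\,x-y\rangle .
\end{equation}
For a proper closed convex $r$, the point $y=\prox_{\gamma r}(v)$ is characterized by $(v-y)/\gamma\in\partial r(y)$.

\section{Lyapunov Analysis for Block Iterations with Delays}

Suppose that one block is updated per tick, with step-size $\gamma$ and a gradient that is at most $\tau$ ticks old. Let $V_k$ be the objective gap and $W_k=\|x_{k+1}-x_k\|^2$. The usual analysis bounds the gradient error by $L\|x_k-x_{k-\tau_k}\|$, and arrives at
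\begin{equation}\label{eq:classical}
V_{k+1}\le V_k+\frac L2\sum_{\ell=(k-\tau)_+}^kW_\ell-\Bigl(\frac1\gamma-\frac{L\tau}2\Bigr)W_k .
\end{equation}
The sequence results of~\cite{FJ} apply to~\eqref{eq:classical} when $\gamma\le2/(L(2\tau+1))$.

This analysis allows the fast blocks to travel far, and to change the gradient in proportion, while a slow processor is computing. On a convex function they cannot do so without lowering the objective considerably. To exploit this, we measure the variation of the gradients directly.

The idea is easiest to see in continuous time. Let block $i$ move with velocity $\dot x_i=-\rho_ig_i$, where $g(t)=\nabla F(x(t))$. By~\eqref{eq:coco},
\[
\frac1L\iint\frac{\|g(t)-g(s)\|^2}{(t-s)^2}\,ds\,dt\le\sum_i\iint\frac{\langle g_i(t)-g_i(s),\,x_i(t)-x_i(s)\rangle}{(t-s)^2}\,ds\,dt .
\]
The $i$th term on the right pairs $g_i$ with the Hilbert transform of $\dot x_i$. It is therefore at most a constant times $\|g_i\|_{L^2}\|\dot x_i\|_{L^2}=\rho_i\int\|g_i\|^2$, which is the decrease of $F$ produced by block $i$. Because the estimate is made block by block, ratios of speeds never appear. The left-hand side controls the oscillation of $g$ over a window of any length, with a logarithmic loss.

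This outline ignores delays, jumps, proximal terms and boundary effects. The next section gives discrete statements that accommodate all four. They will lead to an inequality of the form~\eqref{eq:classical} in which the delay equals one.

\section{Sequence Results for Delayed Gradients}\label{sec:seq}

All sequences in this section take values in a Euclidean space. For a sequence $g$ on an interval $I$, define
\[
\osc_I(g)=\max_{s,t\in I}\|g_t-g_s\|,\qquad \cG_I(g)=\sum_{s,t\in I,\ s<t}\frac{\|g_t-g_s\|^2}{(t-s)^2}.
\]

\subsection{A Bound on Oscillations}

The first result is a discrete borderline Sobolev inequality, in the tradition of~\cite{GRR70}.

\begin{lemma}\label{lem:osc}
If $I$ has at most $h$ points, then $\osc_I(g)^2\le4\ln(h)\,\cG_I(g)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:osc}.\end{proof}

\subsection{A Bound for Proximal Trajectories}

Let $I$ have $p$ points. We denote by $\bar g$ the $2p$-periodic sequence that lists the entries of $g$ first forward and then backward, and we put $(\Delta_\ell\bar g)_a=\bar g_{a+\ell}-\bar g_a$. Define
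\[
\cB_I(g,x)=\sum_{\ell=1}^\infty\frac1{\ell^2}\sum_{a=1}^{2p}\bigl\langle(\Delta_\ell\bar g)_a,(\Delta_\ell\bar x)_a\bigr\rangle .
\]
This bilinear form is symmetric and positive semidefinite, and $\cG_I(g)\le\cB_I(g,g)$. It is a non-negative combination of the terms $\langle g_t-g_s,x_t-x_s\rangle$ with $s,t\in I$. Inequalities such as~\eqref{eq:coco} therefore carry over to it.

\begin{lemma}\label{lem:pair}
Let $g,x,y,q$ be sequences on $I=\{t_0,\dots,t_1\}$. Let $B\ge1$ be an integer, let $\Gamma>0$, and let $\delta_{t_0},\dots,\delta_{t_1-1}$ be non-negative numbers with sum $D$. Suppose that
\begin{itemize}
\item[(i)] $\|x_t-x_s\|^2\le\Gamma\sum_{k=s}^{t-1}\delta_k$ whenever $0\le t-s\le B$;
\item[(ii)] $\sum_{t\in I}\|x_t-y_t\|^2\le4B\Gamma D$;
\item[(iii)] $\langle(q_t-g_t)-(q_s-g_s),\,y_t-y_s\rangle\ge0$ for all $s,t\in I$.
\end{itemize}
Then
\[
\cB_I(g,x)\le\Bigl(50\,\Gamma D\ln(2B)\,\cB_I(g,g)\Bigr)^{1/2}+34\Bigl(\frac{\Gamma D}{B}\sum_{t\in I}\|q_t\|^2\Bigr)^{1/2}.
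\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:pair}.\end{proof}

In our application, $x$ is one block of the iterates and $g$ is the corresponding partial gradient. The sequence $y$ consists of nearby values of that block, and $q_t-g_t$ is a subgradient of the regularizer at $y_t$. The bound involves only the time scale $B$ of the block itself, and it does not depend on the length of $I$.

\section{Applications to Asynchronous Optimization Algorithms}

\subsection{Block Proximal Aggregated Gradient Method}\label{sec:main}

We consider the problem
\[
\underset{x\in\mathbb R^d}{\text{minimize}}\quad P(x):=F(x)+R(x),\qquad F(x)=\sum_{e=1}^nf_e(x),\qquad R(x)=\sum_{i=1}^mr_i([x]_i),
\]
with optimal set $\cX^\star$ and optimal value $P^\star$. For each block $i$, let $\cE_i\subseteq[n]$ be a non-empty set such that $\nabla_if_e\equiv0$ for $e\notin\cE_i$.

\begin{assumption}\label{as:problem}
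Each $f_e$ is convex and $L_e$-smooth with $L_e>0$. Each $r_i$ is proper, closed and convex. The set $\cX^\star$ is non-empty and $R(x_0)<\infty$.
\end{assumption}

Block $i$ is updated at the ticks in a set $\cK_i\subseteq\mathbb N_0$, according to
\begin{equation}\label{eq:method}
[x_{k+1}]_i=\prox_{\gamma_{i,k}r_i}\bigl([x_k]_i-\gamma_{i,k}u_{i,k}\bigr),\qquad u_{i,k}=\sum_{e\in\cE_i}\nabla_if_e(x_{s_{ie,k}}),\qquad k\in\cK_i ,
\end{equation}
where $\gamma_{i,k}>0$. For $k\notin\cK_i$ the block is unchanged, and we set $\gamma_{i,k}=0$. Any number of blocks may be updated at one tick. The case $n=1$ is the asynchronous block proximal gradient method, and the case $m=1$ is \textsc{Piag}.

\begin{assumption}\label{as:schedule}
There are integers $\tau_{ie}\ge0$ and $B_i\ge1$, and numbers $\Gamma_i>0$ and $\nu\ge1$, with the following properties.
\begin{enumerate}
\item \textbf{(Delays)} $(k-\tau_{ie})_+\le s_{ie,k}\le k$ for all $i\in[m]$, $e\in\cE_i$ and $k\in\cK_i$.
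\item \textbf{(Speeds)} $\Gamma_i/\nu\le\sum_{k=a}^{a+B_i-1}\gamma_{i,k}\le\Gamma_i$ for all $i\in[m]$ and $a\in\mathbb N_0$.
\end{enumerate}
\end{assumption}

Thus block $i$ spends a total step-size of about $\Gamma_i$ in any $B_i$ consecutive ticks. The number $\nu$ compares each processor with itself at other times. Nothing relates different processors, and within these bounds the schedule may be chosen adversarially. We define
\[
h_{ie}=\tau_{ie}+2B_i,\qquad H=\max_{i\in[m],\,e\in\cE_i}h_{ie},\qquad \|x\|_w^2=\sum_{i=1}^m\frac{B_i}{\Gamma_i}\|[x]_i\|^2,
\]
and write $\dist_w(x)$ for the distance from $x$ to $\cX^\star$ in this norm. Our step-size rule is
\begin{equation}\label{eq:rule}
\frac{\Gamma_i}{B_i}\sum_{e\in\cE_i}L_e\,h_{ie}\ln h_{ie}\le\frac1{7000\sqrt\nu},\qquad i\in[m].
\end{equation}

The next lemma describes the progress over \emph{epochs} of $H$ ticks.

\begin{lemma}\label{lem:iterate}
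Let Assumptions~\ref{as:problem} and~\ref{as:schedule} and the rule~\eqref{eq:rule} hold. Put $p_k=P(x_k)-P^\star$ and $V_j=p_{jH}$. There are non-negative numbers $W_j$, with $W_{-1}=0$, such that for every $j\in\mathbb N_0$:
\begin{enumerate}
\item $V_{j+1}\le V_j+\frac18(W_{j-1}+W_j)-\frac12W_j$.
\item For $jH\le k\le(j+1)H$, we have $p_k\le V_j+\frac1{12}(W_{j-1}+W_j)$ and $\|x_k-x_0\|_w^2\le2(j+1)H\sum_{l\le j}W_l$.
\item There is a $t$ with $jH\le t<(j+1)H$ such that
\[
V_{j+1}\le p_t+W_j,\qquad p_t\le2\sqrt{\nu W_j/H}\,\dist_w(x_t)+3\sqrt\nu\,W_j .
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:iterate}.\end{proof}

Part 1 has the form~\eqref{eq:classical} with a delay of one epoch, and its coefficients are absolute constants. This gives our main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:problem} and~\ref{as:schedule} and the rule~\eqref{eq:rule} hold, and let $p_0=P(x_0)-P^\star$. The iterates of~\eqref{eq:method} have the following properties.
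\begin{enumerate}
\item $P(x_k)\to P^\star$.
\item If $\cR=\sup\{\dist_w(x):P(x)\le P(x_0)\}$ is finite, then for $k\ge H$,
\[
P(x_k)-P^\star\le\max\Bigl\{\frac{4096\,\nu\cR^2}{k},\ 2p_0\exp\Bigl(-\frac k{320\sqrt\nu\,H}\Bigr)\Bigr\}.
\]
\item If $P(x)-P^\star\ge\frac\mu2\dist_w(x)^2$ for all $x$ and some $\mu>0$, then for $k\ge H$,
\[
P(x_k)-P^\star\le2p_0\exp\Bigl(-\frac k{128\,(\nu/\mu+\sqrt\nu\,H)}\Bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

The largest delay enters these rates through $H$, and there it is not multiplied by a condition number or by $1/\epsilon$. The use of a level-set radius in part 2 is standard for deterministic block methods~\cite{BeckT13}.

The rule~\eqref{eq:rule} is local. A slow block puts no restriction on the step-sizes of the other blocks, even if it is strongly coupled to them. A slow component restricts only the blocks that receive its gradient late, and only in proportion to its own smoothness constant.

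\subsection{Processors with Different Speeds}\label{sec:speeds}

Let $n=1$, and let $F$ be $L$-smooth. Processor $i$ owns block $i$. It repeatedly reads a snapshot $\widehat x$ of the shared vector, computes $\nabla_iF(\widehat x)$, and performs the atomic write
\[
[x]_i\leftarrow\prox_{\gamma_ir_i}\bigl([x]_i-\gamma_i\nabla_iF(\widehat x)\bigr).
\]
Let $x(t)$ be the shared vector at wall-clock time $t$. Let $T_1,\dots,T_m>0$ have minimum $T_{\min}$ and maximum $T_{\max}$.

\begin{corollary}\label{cor:speeds}
There are absolute constants $c,C>0$ for which the following holds. Let Assumption~\ref{as:problem} hold and let $\theta\ge1$. Suppose that the time of the first write of processor $i$, and the times between its writes, lie in $[T_i,\theta T_i]$. Suppose also that its snapshots are at most $\theta T_i$ old when they are used. If
\[
0<\gamma_i\le\frac c{\theta^{3/2}L\ln(9m\theta T_i/T_{\min})},\qquad i\in[m],
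\]
then $P(x(t))\to P^\star$. Moreover, define $\cR$ and $\mu$ as in Theorem~\ref{thm:main}, but in the norm $\|x\|_T^2=\sum_i(T_i/\gamma_i)\|[x]_i\|^2$. Then, for $t\ge18\theta T_{\max}$, parts 2 and 3 of that theorem take the form
\begin{align*}
P(x(t))-P^\star&\le\max\Bigl\{\frac{C\theta\cR^2}t,\ 2p_0\exp\Bigl(-\frac t{C\theta^{3/2}T_{\max}}\Bigr)\Bigr\},\\
P(x(t))-P^\star&\le2p_0\exp\Bigl(-\frac t{C(\theta/\mu+\theta^{3/2}T_{\max})}\Bigr).
\end{align*}
\end{corollary}
\begin{proof}See Appendix~\ref{app:speeds}.\end{proof}

For bounded $\theta$, the quantity $mT_i/T_{\min}$ bounds, up to a constant, the number of updates that occur during one computation of processor $i$. The step-size is therefore of order $1/(L\log\tau)$.

The synchronous method needs time $T_{\max}$ per iteration, so its guarantees are governed by the norm $LT_{\max}\|x\|^2$. Up to a logarithm, ours are governed by $L\sum_iT_i\|[x]_i\|^2$, which is never larger.

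For example, let one processor have $T_i=T\ge1$ and all others $T_i=1$. Suppose that $P$ grows quadratically around its minimizer, with modulus $L/Q$ in the fast blocks and modulus of order $L$ in the slow block. The time to reduce the gap by a constant factor is then $\mathcal O((Q+T)\log(mT))$. The corresponding guarantee is of order $QT$ for the synchronous method. It is of order $mQT$ or more for the asynchronous method with step-size $1/(L\tau)$.

If the speed of a processor varies widely, $\theta$ is large. The processor can compensate by scaling each step by the time since its previous update.

\begin{corollary}\label{cor:elapsed}
There is an absolute constant $c>0$ for which the following holds. Let Assumption~\ref{as:problem} hold with $n=1$ and $L_1=L$. Suppose that block $i$ is updated at least once in any $C_i$ consecutive ticks, with gradients that are at most $C_i$ ticks old. For $k\in\cK_i$, let $k^-$ be the previous element of $\cK_i$, or $-1$ if there is none, and use
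\[
\gamma_{i,k}=\gamma_i\,\frac{k-k^-}{C_i},\qquad0<\gamma_i\le\frac c{L\ln(5C_i)} .
\]
Then Theorem~\ref{thm:main} applies with $\nu=3$, $H=5\max_iC_i$ and $\|x\|_w^2=\frac23\sum_i(C_i/\gamma_i)\|[x]_i\|^2$.
\end{corollary}
\begin{proof}See Appendix~\ref{app:speeds}.\end{proof}

\begin{remark}
For $m=1$ and a constant step-size $\gamma$ at every tick, the rule~\eqref{eq:rule} becomes $\gamma\sum_eL_e(\tau_e+2)\ln(\tau_e+2)\le1/7000$. Up to a logarithm, this is a smoothness-weighted mean of the delays. When all delays are equal, the \textsc{Piag} analysis in~\cite{FJ} is sharper. The main content of Theorem~\ref{thm:main} lies in the case $m>1$.
\end{remark}

\subsection{Necessity of the Logarithm}\label{sec:lower}

Consider $m$ equally fast processors that own one coordinate each and write in turn. Each of them reads immediately after its own write. Numbering the coordinates $0,\dots,m-1$, we have
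\begin{equation}\label{eq:robin}
[x_{k+1}]_i=[x_k]_i-\gamma\nabla_iF\bigl(x_{(k-m+1)_+}\bigr),\qquad i=k\bmod m .
\end{equation}
Assumption~\ref{as:schedule} holds with delay $\tau=m-1$, $B_i=m$, $\Gamma_i=\gamma$ and $\nu=1$. By Theorem~\ref{thm:main}, the method converges on every $L$-smooth convex problem with a minimizer if $\gamma\le1/(21000\,L\ln(3m))$.

\begin{theorem}\label{thm:lower}
For every sufficiently large multiple $m$ of four, every $L>0$ and every $\gamma\ge192/(L\ln m)$, there is an $L$-smooth strongly convex quadratic $F$ on $\mathbb R^m$, with condition number at most three, for which the iterates of~\eqref{eq:robin} started at $x_0=(1,\dots,1)$ are unbounded.
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

The largest step-size that is safe under this schedule is therefore $\Theta(1/(L\log\tau))$. In particular, the factor $\ln h_{ie}$ in~\eqref{eq:rule} cannot be replaced by any function of smaller order.

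\subsection{Comparison with Prior Work}

\paragraph{Deterministic block methods.}
The partially asynchronous gradient method goes back to~\cite{TBA86} and~\cite[Chapter 7]{BT89}, and its linear convergence was studied in~\cite{Tseng91}. The analyses in~\cite{SHY17,Zhou18} also use step-sizes that are inversely proportional to the delay bound. Ubl and Hale~\cite{UH22} let each agent choose its own step-size, but their condition is linear in the delays to and from the agent, so a slow agent restricts its neighbors. The delay-adaptive rule of Wu et al.~\cite{Wu22} bounds the sum of the step-sizes used during a delay. These results allow non-convex objectives, and several allow inconsistent reads. We use convexity and snapshots, and in return the dependence on the delay drops from linear to logarithmic.

\paragraph{Randomized block methods.}
ARock~\cite{ARock} and its improved analysis in~\cite{FJ} select blocks at random, independently of the delays. With uniform sampling,~\cite{FJ} allows constant step-sizes for delays up to the order of the number of blocks. The delay-agnostic method of~\cite{Wu23} also relies on random selection. See~\cite{CCT21} for the limits of randomized methods with inconsistent reads, and~\cite{CM26} for a recent analysis of linear systems. Independent sampling does not describe processors that own their blocks, because the delay is then determined by the block.

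\paragraph{Other ways to avoid the largest delay.}
The results in~\cite{KSJ22,MBEW22,Pure26} concern workers that estimate the same full gradient. The methods in~\cite{MIM20,ZJ25} handle unequal speeds by changing the algorithm. Our subject is the plain iteration, and we do not claim that it is the fastest possible one.

\paragraph{Origins of the ideas.}
Gains that are inversely proportional to an agent's own round-trip time are known to give local stability in congestion control with constant delays~\cite{Vinnicombe00,Massoulie02}. Scaling steps by elapsed time is used in asynchronous price dynamics~\cite{CC18}. Testing a monotone nonlinearity against a non-local positive form, as we do with $\cB_I$, is the idea behind Zames--Falb multipliers~\cite{ZF68}. The example in Theorem~\ref{thm:lower} uses the logarithmic growth of triangular truncation, which also appears in worst-case estimates for Gauss--Seidel and cyclic coordinate descent~\cite{Oswald94,SunHong15}.

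\section{Conclusions}

We have shown that, on convex problems, the asynchronous block proximal gradient method tolerates much more asynchrony than earlier analyses suggested. A delay $\tau$ costs a factor $\log\tau$ in the step-size, and this order cannot be improved in general. Each processor can set its step-size from its own delays, and the rates charge each block for its own speed. The main tool is a bound on the variation of the gradients in terms of the decrease of the objective. We leave open the best dependence on the variability $\nu$, the best constants, and the extension to inconsistent reads.

\appendix

\section{Proofs for Section~\ref{sec:seq}}

\subsection{Proof of Lemma~\ref{lem:osc}}\label{app:osc}

Take $s<t$ in $I$, and let $p=t-s+1\le h$. Let $M_j$ be the mean of $g_s,\dots,g_{s+j-1}$, and put
\[
G_j=\sum_{l=0}^{j-1}\frac{\|g_{s+j}-g_{s+l}\|^2}{(j-l)^2},\qquad1\le j<p .
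\]
Then $\sum_jG_j\le\cG_I(g)$. By convexity of the squared norm,
\[
\|g_{s+j}-M_j\|^2\le\frac1j\sum_{l=0}^{j-1}\|g_{s+j}-g_{s+l}\|^2\le jG_j .
\]
Since $M_1=g_s$ and $M_{j+1}-M_j=(g_{s+j}-M_j)/(j+1)$, the Cauchy--Schwarz inequality gives
\[
\|M_p-g_s\|\le\sum_{j=1}^{p-1}\frac{\sqrt{jG_j}}{j+1}\le\Bigl(\sum_{j=1}^{p-1}\frac1{j+1}\Bigr)^{1/2}\cG_I(g)^{1/2}\le\bigl(\ln(h)\,\cG_I(g)\bigr)^{1/2}.
\]
Reversing time gives the same bound for $\|M_p-g_t\|$. The triangle inequality completes the proof.

\subsection{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

For a periodic sequence, let $\|\cdot\|_2$ be the $\ell_2$ norm over one period of length $2p$. Write $\cB_I=\cB^{\le}+\cB^{>}$, where $\cB^\le$ contains the lags $\ell\le B$ and $\cB^>$ the lags $\ell>B$. Both forms are positive semidefinite. By (iii), $\cB^>(q-g,y)\ge0$. Hence
\begin{equation}\label{eq:split}
\cB_I(g,x)\le\cB^\le(g,x)+\cB^>(g,x-y)+\cB^>(q,y).
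\end{equation}

\paragraph{Increments of $x$.}
We claim that
\begin{equation}\label{eq:incr}
\|\Delta_\ell\bar x\|_2^2\le2\ell\,\Gamma D,\qquad1\le\ell\le B .
\end{equation}
The periodic extension follows a walk that goes back and forth over $I$, and crosses each edge $\{k,k+1\}$ twice per period. By (i), $\|\bar x_{a+\ell}-\bar x_a\|^2$ is at most $\Gamma$ times the sum of $\delta_k$ over the edges crossed in the $\ell$ steps from $a$. When we sum over $a$, each step of the walk is counted $\ell$ times. This proves~\eqref{eq:incr}.

\paragraph{The long lags as a Fourier multiplier.}
The form $\cB^>(q,y)$ is the inner product of $\bar q$ and $\mathcal M\bar y$ over one period. Here $\mathcal M=\sum_{\ell>B}\ell^{-2}\Delta_\ell^\top\Delta_\ell$ is a circulant operator with symbol
\[
\sigma(\omega)=\sum_{\ell>B}\frac{2-2\cos\ell\omega}{\ell^2},\qquad|\omega|\le\pi .
\]
Clearly $0\le\sigma(\omega)\le4/B$. The sum over all $\ell\ge1$ equals $\pi|\omega|-\omega^2/2$, so we also have $\sigma(\omega)\le\pi|\omega|\le\frac{\pi^2}2|e^{\ii\omega}-1|$. By Parseval's identity, every $2p$-periodic sequence $v$ satisfies
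\begin{equation}\label{eq:mult}
\|\mathcal Mv\|_2\le\frac4B\|v\|_2,\qquad\|\mathcal Mv\|_2\le\frac{\pi^2}2\|\Delta_1v\|_2 .
\end{equation}

\paragraph{The first two terms of~\eqref{eq:split}.}
From~\eqref{eq:incr}, $\cB^\le(x,x)\le2\Gamma D(1+\ln B)$. From (ii), $\|\bar x-\bar y\|_2^2\le8B\Gamma D$, so~\eqref{eq:mult} gives $\cB^>(x-y,x-y)\le32\Gamma D$. The sum of these two bounds is $\Gamma D(34+2\ln B)\le50\Gamma D\ln(2B)$. By the Cauchy--Schwarz inequality,
\[
\cB^\le(g,x)+\cB^>(g,x-y)\le\bigl(50\,\Gamma D\ln(2B)\,\cB_I(g,g)\bigr)^{1/2}.
\]

\paragraph{The last term of~\eqref{eq:split}.}
Let $z_a=\frac1B\sum_{\ell=0}^{B-1}\bar x_{a+\ell}$, so that $\Delta_1z=\frac1B\Delta_B\bar x$. By~\eqref{eq:incr},
\[
\|\bar x-z\|_2^2\le2B\Gamma D,\qquad\|\Delta_1z\|_2^2\le2\Gamma D/B .
\]
Applying the first bound in~\eqref{eq:mult} to $\bar y-z$ and the second to $z$, we obtain
\[
\|\mathcal M\bar y\|_2\le\frac4B\bigl(\|\bar y-\bar x\|_2+\|\bar x-z\|_2\bigr)+\frac{\pi^2}2\|\Delta_1z\|_2\le\Bigl(8+4+\frac{\pi^2}2\Bigr)\sqrt{\frac{2\Gamma D}B}\le17\sqrt{\frac{2\Gamma D}B}.
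\]
Since $\|\bar q\|_2^2=2\sum_{t\in I}\|q_t\|^2$, the term $\cB^>(q,y)$ is at most the second term in the statement of the lemma.

\section{Proofs for Subsection~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:iterate}}\label{app:iterate}

Let $\kappa$ be the maximum over $i$ of the left-hand side of~\eqref{eq:rule}, so that $\kappa\sqrt\nu\le1/7000$.

\paragraph{Step 1: Definitions.}
For $k\in\cK_i$, put
\[
d_{i,k}=[x_{k+1}]_i-[x_k]_i,\qquad\delta_{i,k}=r_i([x_k]_i)-r_i([x_{k+1}]_i)-\langle u_{i,k},d_{i,k}\rangle .
\]
Both are defined to be zero for $k\notin\cK_i$. For $k\in\cK_i$, we have $-u_{i,k}-d_{i,k}/\gamma_{i,k}\in\partial r_i([x_{k+1}]_i)$, and hence $\delta_{i,k}\ge\|d_{i,k}\|^2/\gamma_{i,k}$. By the Cauchy--Schwarz inequality, every finite set $A$ of ticks satisfies
\begin{equation}\label{eq:length}
\Bigl(\sum_{k\in A}\|d_{i,k}\|\Bigr)^2\le\Bigl(\sum_{k\in A}\gamma_{i,k}\Bigr)\Bigl(\sum_{k\in A}\delta_{i,k}\Bigr).
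\end{equation}

Epoch $j$ consists of the ticks $jH,\dots,(j+1)H-1$. For each block $i$, partition every epoch into intervals with at least $B_i$ and fewer than $2B_i$ ticks. We call them the \emph{chunks} of block $i$. By Assumption~\ref{as:schedule}, a chunk $Q=\{a,\dots,b-1\}$ satisfies
\begin{equation}\label{eq:mass}
\Gamma_i/\nu\le\sum_{k\in Q}\gamma_{i,k}\le2\Gamma_i .
\end{equation}
For $e\in\cE_i$, the interval $J_{Q,e}=\{(a-\tau_{ie})_+,\dots,b\}$ has at most $h_{ie}$ points. Let $g^{ie}$ denote the sequence $\nabla_if_e(x_t)$, and define
\[
\varepsilon_Q=\sum_{e\in\cE_i}\osc_{J_{Q,e}}(g^{ie}),\qquad D_Q=\sum_{k\in Q}\delta_{i,k},\qquad E_Q=\Gamma_i\varepsilon_Q^2,\qquad W_Q=D_Q+E_Q .
\]
Let $D_j$, $E_j$ and $W_j$ be the sums of these quantities over all chunks of all blocks in epoch $j$. For $k,l\in Q\cap\cK_i$ and $a\le t\le b$,
\begin{equation}\label{eq:stale}
\|\nabla_iF(x_t)-u_{i,k}\|\le\varepsilon_Q,\qquad\|u_{i,l}-u_{i,k}\|\le\varepsilon_Q .
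\end{equation}

In each chunk, select an update $k\in Q\cap\cK_i$ that minimizes $\|d_{i,k}\|/\gamma_{i,k}$. By~\eqref{eq:mass}, it satisfies $\|d_{i,k}\|^2/\gamma_{i,k}^2\le\nu D_Q/\Gamma_i$. With this $k$, put
\[
y_Q=[x_{k+1}]_i,\qquad\xi_Q=-u_{i,k}-d_{i,k}/\gamma_{i,k}\in\partial r_i(y_Q),\qquad\zeta_Q=\varepsilon_Q+\|d_{i,k}\|/\gamma_{i,k}.
\]
Then~\eqref{eq:length}--\eqref{eq:stale} give, for $a\le t\le b$ and $l\in Q\cap\cK_i$,
\begin{equation}\label{eq:chunk}
\begin{gathered}
\|\nabla_iF(x_t)+\xi_Q\|\le\zeta_Q,\qquad\|u_{i,l}+\xi_Q\|\le\zeta_Q,\\
\Gamma_i\zeta_Q^2\le2\nu W_Q,\qquad\|[x_t]_i-y_Q\|^2\le2\Gamma_iD_Q .
\end{gathered}
\end{equation}

\paragraph{Step 2: The errors are bounded by the variation of the gradients.}
Fix $j$, and let $I=\{(j-1)_+H,\dots,(j+1)H\}$. Define
\[
N_i=\sum_{e\in\cE_i}\frac1{L_e}\cB_I(g^{ie},g^{ie}),\qquad N=\sum_{i=1}^mN_i .
\]
Let $Q$ be a chunk of block $i$ in epoch $j$. Since $\tau_{ie}\le H$, we have $J_{Q,e}\subseteq I$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:osc} give
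\[
E_Q\le\Gamma_i\Bigl(\sum_{e\in\cE_i}L_eh_{ie}\ln h_{ie}\Bigr)\sum_{e\in\cE_i}\frac{\osc_{J_{Q,e}}(g^{ie})^2}{L_eh_{ie}\ln h_{ie}}\le4\kappa\sum_{e\in\cE_i}\frac{B_i}{L_eh_{ie}}\,\cG_{J_{Q,e}}(g^{ie}).
\]
A point $t$ belongs to $J_{Q,e}$ only if $Q$ meets $\{t-1,\dots,t+\tau_{ie}\}$. This happens for at most $2+\tau_{ie}/B_i=h_{ie}/B_i$ chunks of block $i$. Therefore $\sum_Q\cG_{J_{Q,e}}(g^{ie})\le(h_{ie}/B_i)\,\cG_I(g^{ie})$. Summing over the chunks and the blocks yields
\begin{equation}\label{eq:EN}
E_j\le4\kappa N .
\end{equation}

\paragraph{Step 3: The variation of the gradients is bounded by the progress.}
Let $g^i$ denote the sequence $\nabla_iF(x_t)$. Applying~\eqref{eq:coco} to every $f_e$ and every pair of times in $I$ gives
\begin{equation}\label{eq:Npair}
N\le\sum_{i=1}^m\cB_I\bigl(g^i,[x]_i\bigr).
\end{equation}

Fix $i$. Let $D^i$ and $W^i$ be the sums of $D_Q$ and $W_Q$ over the chunks of block $i$ that lie in $I$. Assign each $t\in I$ to the chunk $Q$ that contains it, except that the last point of $I$ is assigned to the chunk just before it. Each chunk then receives at most $2B_i$ points. Put $y_t=y_Q$ and $q_t=g^i_t+\xi_Q$.

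We apply Lemma~\ref{lem:pair} to $g^i$, $[x]_i$, $y$ and $q$, with $B=B_i$, $\Gamma=\Gamma_i$ and $\delta_k=\delta_{i,k}$. Condition (i) follows from~\eqref{eq:length} and Assumption~\ref{as:schedule}. Condition (ii) follows from the last bound in~\eqref{eq:chunk}. Condition (iii) is the monotonicity of $\partial r_i$. Moreover,~\eqref{eq:chunk} gives
\[
\sum_{t\in I}\|q_t\|^2\le\sum_Q2B_i\zeta_Q^2\le\frac{4\nu B_iW^i}{\Gamma_i}.
\]
Since $g^i=\sum_{e\in\cE_i}g^{ie}$ and $h_{ie}\ge2B_i$, we also have
\[
\cB_I(g^i,g^i)\le N_i\sum_{e\in\cE_i}L_e,\qquad\Gamma_i\ln(2B_i)\sum_{e\in\cE_i}L_e\le\frac\kappa2 .
\]
The lemma and $D^i\le W^i$ now give
\[
\cB_I(g^i,[x]_i)\le5\sqrt{\kappa D^iN_i}+68\sqrt\nu\,W^i\le\frac{N_i}2+\Bigl(\frac{25}2\kappa+68\sqrt\nu\Bigr)W^i .
\]
We substitute this into~\eqref{eq:Npair}, and use $25\kappa\le1$ and $\sum_iW^i=W_{j-1}+W_j$. The result is $N\le137\sqrt\nu\,(W_{j-1}+W_j)$. Together with~\eqref{eq:EN}, it gives the key estimate
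\begin{equation}\label{eq:key}
E_j\le548\,\kappa\sqrt\nu\,(W_{j-1}+W_j)\le\tfrac1{12}(W_{j-1}+W_j).
\end{equation}

\paragraph{Step 4: Parts 1 and 2.}
By convexity, $F(x_{k+1})-F(x_k)\le\langle\nabla F(x_{k+1}),x_{k+1}-x_k\rangle$. Let $Q(i,k)$ be the chunk of block $i$ that contains $k$. Then~\eqref{eq:stale} gives
\[
p_{k+1}-p_k\le\sum_{i=1}^m\bigl(-\delta_{i,k}+\varepsilon_{Q(i,k)}\|d_{i,k}\|\bigr)\le\sum_{i=1}^m\Bigl(-\frac{\delta_{i,k}}2+\frac{\gamma_{i,k}}2\varepsilon_{Q(i,k)}^2\Bigr).
\]
Summing over $k$ and using~\eqref{eq:mass}, we obtain
\begin{equation}\label{eq:descent}
V_{j+1}\le V_j-\tfrac12D_j+E_j,\qquad p_t\le p_s+E_j\quad\text{for }jH\le s\le t\le(j+1)H .
\end{equation}
Since $-\frac12D_j+E_j=-\frac12W_j+\frac32E_j$, part 1 and the first claim of part 2 follow from~\eqref{eq:key}. By~\eqref{eq:mass}, block $i$ spends a total step-size of at most $2(j+1)H\Gamma_i/B_i$ in epochs $0,\dots,j$. The second claim of part 2 then follows from~\eqref{eq:length}.

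\paragraph{Step 5: Part 3.}
Let $t$ be a tick in epoch $j$, and let $x^\star\in\cX^\star$. For each $i$, write $Q=Q(i,t)$ and $q_{i,t}=\nabla_iF(x_t)+\xi_Q$. Convexity of $F$ and $\xi_Q\in\partial r_i(y_Q)$ give
\[
p_t\le\sum_{i=1}^m\Bigl(\langle q_{i,t},[x_t-x^\star]_i\rangle+b_i\Bigr),\qquad b_i=r_i([x_t]_i)-r_i(y_Q)-\langle\xi_Q,[x_t]_i-y_Q\rangle .
\]
Up to sign, $b_i$ is the sum, over the updates $l\in Q$ that lie between $y_Q$ and $[x_t]_i$, of
\[
r_i([x_{l+1}]_i)-r_i([x_l]_i)-\langle\xi_Q,d_{i,l}\rangle=-\delta_{i,l}-\langle u_{i,l}+\xi_Q,\,d_{i,l}\rangle .
\]
By~\eqref{eq:length},~\eqref{eq:mass} and~\eqref{eq:chunk}, $b_i\le D_Q+\zeta_Q\sqrt{2\Gamma_iD_Q}\le3\sqrt\nu\,W_Q$. Thus $\sum_ib_i\le3\sqrt\nu\,W_j$.

Next,~\eqref{eq:chunk} gives
\[
\sum_{t=jH}^{(j+1)H-1}\ \sum_{i=1}^m\frac{\Gamma_i}{B_i}\|q_{i,t}\|^2\le4\nu W_j .
\]
For some $t$, the inner sum is therefore at most $4\nu W_j/H$. We choose this $t$, and let $x^\star$ be the point of $\cX^\star$ closest to $x_t$ in $\|\cdot\|_w$. The Cauchy--Schwarz inequality gives the stated bound on $p_t$. Finally, $V_{j+1}\le p_t+E_j\le p_t+W_j$ by~\eqref{eq:descent}.

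\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $U_j=V_j+\frac18W_{j-1}$, so that $U_0=p_0$. Part 1 of Lemma~\ref{lem:iterate} gives
\begin{equation}\label{eq:U}
U_{j+1}\le U_j-\tfrac14W_j .
\end{equation}
In particular, $W_j\le4U_j$ and $\sum_jW_j\le4p_0$. Part 2 of the lemma then gives
\begin{equation}\label{eq:pU}
p_k\le2U_j,\qquad jH\le k\le(j+1)H .
\end{equation}
With $t$ as in part 3 of the lemma,
\begin{equation}\label{eq:UW}
U_{j+1}\le p_t+\tfrac98W_j\le2\sqrt{\nu W_j/H}\,\dist_w(x_t)+5\sqrt\nu\,W_j .
\end{equation}
For $k\ge H$, we will use $j=\lfloor k/H\rfloor\ge k/(2H)$.

\paragraph{1.}
By part 2 of Lemma~\ref{lem:iterate}, $\dist_w(x_t)=\mathcal O(\sqrt{j+1})$. Since $\{W_j\}$ is summable, $\liminf_j(j+1)W_j=0$. Thus~\eqref{eq:UW} gives $\liminf_jU_j=0$. The sequence $\{U_j\}$ is non-increasing, so it tends to zero, and~\eqref{eq:pU} gives the claim.

\paragraph{2.}
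We may assume that $p_0>0$, and hence $\cR>0$. By~\eqref{eq:pU}, $p_t\le2p_0$. The midpoint of $x_t$ and its projection onto $\cX^\star$ therefore has gap at most $p_0$, which shows that $\dist_w(x_t)\le2\cR$. One of the two terms on the right of~\eqref{eq:UW} is at least $U_{j+1}/2$. Together with~\eqref{eq:U}, this gives
\[
U_{j+1}\le U_j-\min\Bigl\{\alpha U_{j+1},\frac{U_{j+1}^2}A\Bigr\},\qquad\alpha=\frac1{40\sqrt\nu},\quad A=\frac{256\nu\cR^2}H .
\]
At every step, there are two possibilities. Either $U_{j+1}\le U_j/(1+\alpha)$, or $U_{j+1}>U_j/2$ and the minimum is attained by its second term. In the latter case,
\[
\frac1{U_{j+1}}-\frac1{U_j}\ge\frac{U_{j+1}}{AU_j}\ge\frac1{2A}.
\]
One of the two cases occurs in at least half of the first $j$ steps. Hence $U_j\le\max\{4A/j,\,(1+\alpha)^{-j/2}p_0\}$. The claim follows from~\eqref{eq:pU} and $\ln(1+\alpha)\ge\alpha/2$.

\paragraph{3.}
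We insert $\dist_w(x_t)\le\sqrt{2p_t/\mu}$ into part 3 of Lemma~\ref{lem:iterate}, and obtain
\[
p_t\le\frac{p_t}2+\frac{4\nu W_j}{\mu H}+3\sqrt\nu\,W_j .
\]
The first inequality in~\eqref{eq:UW} then gives $U_{j+1}\le8\bigl(\nu/(\mu H)+\sqrt\nu\bigr)W_j$. By~\eqref{eq:U}, $(1+\alpha')U_{j+1}\le U_j$, where $1/\alpha'=32\bigl(\nu/(\mu H)+\sqrt\nu\bigr)$. The claim follows from~\eqref{eq:pU} and $\ln(1+\alpha')\ge\alpha'/2$.

\section{Proofs for Subsection~\ref{sec:speeds}}\label{app:speeds}

\subsection{Proof of Corollary~\ref{cor:speeds}}

Divide time into slots $(aT_{\min},(a+1)T_{\min}]$, $a\in\mathbb N_0$. Each processor writes at most once per slot. We assign the writes in slot $a$, in the order in which they occur, to distinct ticks among $am,\dots,am+m-1$, and leave the remaining ticks idle. The execution is then an instance of~\eqref{eq:method}. At any time in slot $a$, the shared vector equals $x_k$ for some $k\ge am$.

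Let $\ell_i=\lceil\theta T_i/T_{\min}\rceil$ and $B_i=m(\ell_i+1)\le3m\theta T_i/T_{\min}$. A snapshot is taken at most $\ell_i$ slots before it is used, so we may take $\tau_{i1}=B_i$.

Any $B_i$ consecutive ticks contain $\ell_i$ whole slots, and hence at least one write of processor $i$. They meet at most $\ell_i+2$ slots, of total length at most $(\theta+3)T_i$, and hence contain at most $\theta+4\le5\theta$ such writes. Assumption~\ref{as:schedule} therefore holds with $\Gamma_i=5\theta\gamma_i$ and $\nu=5\theta$.

Since $h_{i1}=3B_i$, the left-hand side of~\eqref{eq:rule} is $15\theta\gamma_iL\ln(3B_i)$. The rule thus holds if $c$ is a small enough absolute constant. Finally,
\[
\|x\|_w^2\le\frac m{T_{\min}}\|x\|_T^2,\qquad H\le\frac{9m\theta T_{\max}}{T_{\min}},
\]
and for $t\ge18\theta T_{\max}$ we have $x(t)=x_k$ with $k\ge mt/(2T_{\min})\ge H$. Substituting these relations into Theorem~\ref{thm:main} gives the stated bounds.

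\subsection{Proof of Corollary~\ref{cor:elapsed}}

Take $B_i=2C_i$ and $\tau_{i1}=C_i$. Over the ticks $a,\dots,a+2C_i-1$, the differences $k-k^-$ telescope to $k_2-k_1$. Here $k_2$ is the last update in this window, and $k_1$ is the last update before it, or $-1$ if there is none. We have $a+C_i\le k_2<a+2C_i$ and $a-C_i\le k_1<a$. The total step-size in the window therefore lies in $[\gamma_i,3\gamma_i]$, and Assumption~\ref{as:schedule} holds with $\Gamma_i=3\gamma_i$ and $\nu=3$. Since $h_{i1}=5C_i$, the left-hand side of~\eqref{eq:rule} is $\frac{15}2\gamma_iL\ln(5C_i)$, and the rule holds for small $c$.

\section{Proof for Subsection~\ref{sec:lower}}\label{app:lower}

\paragraph{The quadratic.}
Define $a_0=\frac12$, $a_{m/2}=0$, and
\[
a_j=a_{m-j}=\frac{\sin(\pi j/2)}{24j},\qquad1\le j<m/2 .
\]
Let $M$ be the symmetric circulant matrix with $M_{i,i-j}=a_j$, where indices are taken modulo $m$. Its eigenvalues are
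\[
\frac12+\frac1{24}\sum_{1\le j<m/2}\frac{\sin(j(\pi/2+\omega))+\sin(j(\pi/2-\omega))}j,\qquad\omega\in\frac{2\pi}m\mathbb Z .
\]
It is classical that all partial sums of $\sum_j\sin(j\phi)/j$ are smaller than $3$ in absolute value. The eigenvalues therefore lie in $[\frac14,\frac34]$.

Let $S_m$ be the sum of $1/j$ over the odd $j<m/2$. Then $S_m\ge\frac12\ln(m/2)\ge\frac14\ln m$. We choose
\[
F(x)=\frac\lambda2x^\top Mx,\qquad\lambda=\frac{48}{\gamma S_m}\le L .
\]
This function is $L$-smooth and strongly convex, and its condition number is at most three.

\paragraph{The characteristic function.}
Let $v_k$ be the value written at tick $k$, and put $v_k=1$ for $k<0$. In the vector $x_{(k-m+1)_+}$, coordinate $(k-j)\bmod m$ has the value $v_{k-m-j}$ for $0\le j<m$. Thus~\eqref{eq:robin} reads
\[
v_k=v_{k-m}-\gamma\lambda\sum_{j=0}^{m-1}a_jv_{k-m-j},\qquad k\in\mathbb N_0 .
\]
Put $a(z)=\sum_{j=0}^{m-1}a_jz^{-j}$ and $\chi(z)=z^m-1+\gamma\lambda\,a(z)$.

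Suppose that the iterates are bounded. Then $Y(z)=\sum_{k\ge0}(v_k-1)z^{-k}$ converges for $|z|>1$, and the recursion gives
\[
z^{-m}\chi(z)\,Y(z)=-\frac{\gamma\lambda\,a(1)}{1-z^{-1}} .
\]
The number $a(1)$ is an eigenvalue of $M$, so the right-hand side does not vanish. Hence $\chi$ has no zero with $|z|>1$. We complete the proof by finding such a zero.

\paragraph{An unstable zero.}
Let $z=\ii e^{\eta/m}$ with $\eta\in\mathbb C$. Since $m$ is a multiple of four, $z^m=e^\eta$. For odd $j$ we have $\sin(\pi j/2)\,\ii^{\pm j}=\pm\ii$, and for even $j\geq 2$ we have $a_j=0$. Therefore
\[
a(z)=\frac12+\frac\ii{24}\sum_{j\text{ odd},\ j<m/2}\frac{e^{-\eta}e^{\eta j/m}-e^{-\eta j/m}}j=\frac\ii{24}\bigl(e^{-\eta}-1\bigr)S_m+\mathcal O(1),
\]
uniformly for $\eta$ in bounded sets, because $e^{\pm\eta j/m}=1+\mathcal O(j/m)$.

We have $\gamma\lambda=48/S_m$ and $S_m\to\infty$. The entire functions $\eta\mapsto\chi(\ii e^{\eta/m})$ thus depend only on $m$, and as $m\to\infty$ they converge locally uniformly to
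\[
e^\eta-1+2\ii\bigl(e^{-\eta}-1\bigr)=\bigl(e^\eta-1\bigr)\bigl(1-2\ii e^{-\eta}\bigr).
\]
The limit vanishes at $\eta=\ln2+\ii\pi/2$. By Hurwitz's theorem, for all sufficiently large $m$ there is a zero $\eta$ of $\chi(\ii e^{\eta/m})$ with positive real part. The corresponding $z$ satisfies $|z|>1$, which is the required contradiction.

\end{document}
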